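# Private Stochastic Convex Optimization with Heavy Tails: Sharp Rates from a Single-Point Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the minimax excess loss of differentially private stochastic convex optimization with heavy-tailed gradients, both in expectation and at every confidence level. Under $\rho$-concentrated differential privacy, with gradient moment bounds $G_2$ and $G_k$ on a domain of diameter $D$, we attain
$$O\Bigg(G_2D\sqrt{\frac{\log(1/\delta)}{n}}+G_kD\bigg(\frac{\sqrt{d+\log(1/\delta)}}{n\sqrt\rho}\bigg)^{1-1/k}\Bigg)$$
with probability $1-\delta$. This disproves a conjecture of Asi, Liu and Tian, whose bound has $\sqrt d\log(1/\delta)$ in the second numerator. We also obtain the sharp rates for pure and approximate privacy, closing a gap left by Lowy. Our algorithm runs in polynomial time on every dataset, allows any real $k>1$, and needs moment bounds only on the gradient at each fixed point.

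## 1 Introduction

In differentially private stochastic convex optimization (DP-SCO), we receive $n$ independent samples $s\sim\mathcal P$. Each defines a convex loss $f(\cdot;s)$ on a convex set $X\subset\mathbb R^d$ of diameter $D$. The task is to privately output $\hat x\in X$ with small excess loss $F(\hat x)-F^\star$, where $F(x)=\mathbb E f(x;s)$ and $F^\star=\min_XF$. For uniformly Lipschitz losses the optimal expected error is known [BFTT19, FKT20].

The heavy-tailed problem replaces the uniform bound by moment bounds $\mathbb E L_s^j\le G_j^j$ for $j\le k$, where $L_s=\max_{x\in X}\|\nabla f(x;s)\|$. Write $\ell=\log(1/\delta)$. The main theorem of Asi, Liu and Tian [ALT24] gives, under $\rho$-concentrated differential privacy (CDP) and with probability $1-\delta$, excess loss
$$O\Bigg(G_2D\sqrt{\frac\ell n}+G_kD\bigg(\frac{\sqrt d\,\ell}{n\sqrt\rho}\bigg)^{1-1/k}\Bigg).\tag{1}$$
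They conjectured that (1) may be optimal among high-probability bounds. Lowy [Low26a] proved the analogue for pure $\varepsilon$-DP, with $d\ell/(n\varepsilon)$ in the inner parentheses, and a lower bound with $(d+\ell)/(n\varepsilon)$. In both algorithms the product with $\ell$ comes from splitting the sample to boost a constant success probability.

### 1.1 Our contributions

Let $\delta\in(0,\frac14]$, let $k>1$ be real, and put $q=\min\{k,2\}$. Privacy enters our bounds through one quantity:
$$m=m(\ell)=\begin{cases}\sqrt{(d+\ell)/\rho}&\text{for }\rho\text{-CDP},\\ (d+\ell)/\varepsilon&\text{for }\varepsilon\text{-DP},\\ \min\big\{d+\ell,\sqrt{\ell_0(d+\ell_0)}\big\}/\varepsilon&\text{for }(\varepsilon,\delta_0)\text{-DP},\quad \ell_0=\log(1/\delta_0).\end{cases}$$
In the third case we assume throughout that $\varepsilon\le1$ and $\delta_0\le(\varepsilon/2d)^{10}$. The first two cases carry no restriction. Define
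$$R=R(n,\ell)=G_q\Big(\frac\ell n\Big)^{1-1/q}+\min_{j\in\{q,k\}}G_j\Big(\frac mn\Big)^{1-1/j}.\tag{2}$$

**Sharp rates (Sections 3 and 6).** Given bounds on the $q$th and $k$th moments, the minimax excess loss at confidence $1-\delta$ is
$$\Theta\big(D\min\{G_q,R\}\big)$$
under each of the three privacy notions (Theorems 1 and 4). The constants do not depend on any parameter, including $k$. For $\ell\le d$, this improves the privacy terms of [ALT24] and [Low26a] by a factor of order $\ell^{1-1/k}$, so (1) is not optimal. Taking $\delta=\frac14$ gives the optimal expected loss with no logarithmic overhead. For $\mu$-strongly convex problems, the rate at confidence $1-\delta$ is $\Theta(\min\{G_q,R\}^2/\mu)$.

The upper bound needs only $\sup_x\mathbb E\|\nabla f(x;s)\|^j\le G_j^j$, with the supremum outside the expectation. The reason is that the error of our regularized solver is controlled by the sample gradients at a *single point*, the regularized population minimizer. A gradient that is large there costs no more than one corrupted sample in mean estimation.

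**Fewer gradient queries (Section 4).** Under the assumptions of [ALT24], clipped gradient descent already attains the sharp CDP rate (Theorem 2). It uses $O(\min\{n^2/\ell,\ n^3\rho/(d+\ell)\})$ gradient queries, compared with $O(\max\{n^2,n^3\rho/d\})$ for (1).

**Central moments (Section 5).** The same rate holds when $G_j$ bounds only the *noise* $\nabla f-\nabla F$ (Theorem 3). The Lipschitz constant of $F$ then enters only logarithmically, through a condition on $n$.

We do not know whether that condition on $n$ is the best possible. We also do not know whether the query bound of Section 4 is attainable under pointwise moments, where we rely on the ellipsoid method.

### 1.2 Prior work

Heavy-tailed DP-SCO was introduced in [WXDX20] and developed in [KLZ22, LR23, ALT24]. The works [KLZ22, ZWL+25] assume coordinatewise or directional moment bounds, and their non-private terms depend on $d$. The norm-moment results of [ALT24, Low26a, Low26b] bound moments of $L_s$ with $k\ge2$. Rates without logarithmic overhead were obtained in [ALT24], in expectation, for known $L_s$ and for smooth generalized linear models. Lowy [Low26b] treats user-level approximate privacy up to logarithmic factors, and a minimum over two moments as in (2) appears there.

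Our outer loop is the population-level localization of [ALT24], which builds on [FKT20]. Lipschitz extensions replace clipping in [ACCD22]. Their combination with output perturbation [CMS11] for heavy tails, and the joint program in Lemma 3, are due to [Low26a]. That algorithm controls the bias in function value and shrinks the domain recursively. For general losses it runs in polynomial time with high probability. Bounding an estimator's error by the empirical gradient at the population optimum is classical in M-estimation. Our main step, Lemma 4, applies this idea to the extended losses and the *original* population minimizer.

The lower bounds combine rare outliers and packing [BD14, BS16, KLZ22, LR23, Low26a], fingerprinting [BUV14, KLSU19, Low26b], and the group-privacy argument of [SU16]. The non-private term is known; see [CH24, Low26a]. We include proofs so that all parameter ranges match.

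## 2 Preliminaries

**General notation.** Norms are Euclidean, and $\Pi_X$ is projection onto $X$. We write $\Pi_\tau$ for projection onto the ball of radius $\tau$ about $0$. The letters $K,c$ denote universal positive constants. Note that $\ell>1$. Since $m(\ell')\le(\ell'/\ell)m(\ell)$ for $\ell'\ge\ell$,
$$R(n',\ell')\le\frac{n\ell'}{n'\ell}R(n,\ell)\qquad(n'\le n,\ \ell'\ge\ell).\tag{3}$$

**Differential privacy.** Let $Q,Q'$ be the output laws on any two datasets differing in one entry. An algorithm is $(\varepsilon,\delta_0)$-DP if $Q(A)\le e^\varepsilon Q'(A)+\delta_0$ for all events $A$, and $\varepsilon$-DP if this holds with $\delta_0=0$. It is $\rho$-CDP if the Rényi divergences satisfy $D_a(Q\|Q')\le a\rho$ for all $a>1$. "Private" refers to whichever of the three notions has been fixed.

We use the following facts from [BS16].

- Adding $\mathcal N(0,\sigma^2I_d)$ to a statistic of sensitivity $S$ is $S^2/(2\sigma^2)$-CDP.
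- CDP parameters add under adaptive composition.
- $\rho$-CDP implies $(\rho+2\sqrt{\rho\log(1/\delta')},\delta')$-DP for all $\delta'\in(0,1)$.
- $\rho$-CDP implies $h^2\rho$-CDP for datasets differing in at most $h$ entries.

**Lemma 1.** For each $S>0$ there is a random vector $\xi$ whose addition makes any statistic of sensitivity $S$ private, and such that $\Pr[\|\xi\|>7tSm]\le e^{-t\ell}$ for all $t\ge1$.

*Proof.* For CDP, use Gaussian noise with $\sigma=S/\sqrt{2\rho}$. Gaussian concentration gives $\Pr[\|\xi\|>\sigma\sqrt{3(d+y)}]\le e^{-y}$ for $y\ge0$; take $y=t\ell$.

For pure DP, use the density proportional to $e^{-\varepsilon\|\xi\|/S}$. Then $\varepsilon\|\xi\|/S$ is Gamma with shape $d$, and exceeds $y$ with probability at most $2^de^{-y/2}$. Take $y=2t(d+\ell)$. This also covers approximate DP when $m=(d+\ell)/\varepsilon$.

In the remaining case, Gaussian noise with $\rho=\varepsilon^2/(16\ell_0)$ gives $(\varepsilon,\delta_0^2)$-DP. Reset $\xi$ to zero if $\|\xi\|>\sigma\sqrt{3(d+2\ell_0)}$, an event of probability at most $\delta_0^2$. The result is $(\varepsilon,5\delta_0^2)$-DP, hence $(\varepsilon,\delta_0)$-DP, and always has $\|\xi\|\le7Sm$. ∎

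**Private SCO.** The set $X$ is compact and convex. Each $f(\cdot;s)$ is convex and differentiable on a neighborhood of $X$, and $F$ is finite. No smoothness bound is assumed. The numbers $0<G_q\le G_k$ are known, and the following conditions range over $x\in X$ and $j\in\{q,k\}$.

**Assumption 1 (pointwise moments).** $\mathbb E\|\nabla f(x;s)\|^j\le G_j^j$.

**Assumption 2 (Lipschitz moments, as in [ALT24]).** $\mathbb EL_s^j\le G_j^j$.

**Assumption 3 (central moments).** $\mathbb E\|\nabla f(x;s)-\nabla F(x)\|^j\le G_j^j$, and $\|\nabla F(x)\|\le G$ for a known $G$.

Here $\nabla F(x)=\mathbb E\nabla f(x;s)$. Under Assumptions 1 and 2 we put $G=G_q$, so $F$ is $G$-Lipschitz in all cases.

Assumption 2 implies Assumption 1 and can be arbitrarily more demanding. For example, let $X$ be the unit ball with $d\ge2$, let $s$ be uniform on the sphere, and let $f(x;s)=(\langle s,x\rangle-1+\gamma)_+^2/(2\gamma)$. Then $L_s=1$, while the pointwise moments tend to $0$ as $\gamma\to0$.

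For $z\in X$ and $\lambda>0$, let $p=p(z,\lambda)$ minimize $F(x)+\frac\lambda2\|x-z\|^2$ over $X$. By convexity, difference quotients of $f(\cdot;s)$ along a segment lie between its two endpoint derivatives, so we may differentiate under the expectation. Thus
$$\langle\nabla F(p)+\lambda(p-z),y-p\rangle\ge0\qquad\text{for all }y\in X.\tag{4}$$

Passing to the affine hull if necessary, we assume that $X$ contains a known ball with center $x_c$ and radius $r_0$. Running time counts real arithmetic operations, noise draws, and evaluations of $f$, $\nabla f$ and $\Pi_X$.

**Fact 1 (vector Bernstein inequality; [Pin94]).** Let $Y_i$ be independent mean-zero vectors with $\|Y_i\|\le b$ and $\sum_i\mathbb E\|Y_i\|^2\le v$. Then $\|\sum_iY_i\|\le\sqrt{2vy}+2by/3$ with probability at least $1-2e^{-y}$.

**Fact 2 (ellipsoid method; [Bub15, proof of Theorem 2.4]).** Let $\mathcal K\subset\mathbb R^N$ be a compact convex set with a separation oracle, contained in a known ball of radius $r_1$. Let $\Phi$ be convex on $\mathcal K$, with a value and subgradient oracle. After $O(N^2\log(2r_1/r_2))$ iterations, the best feasible iterate has value at most $\max_B\Phi$ for every ball $B\subset\mathcal K$ of radius $r_2$.

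All concentration over the data comes from the next lemma.

**Lemma 2.** Let $(Z_i,W_i)_{i\in[n]}$ be independent copies of $(Z,W)$, where $\|Z\|\le W$ and $\mathbb EW^j\le(2G_j)^j$ for $j\in\{q,k\}$. Let $\alpha\ge2R$, $\tau=\alpha n/(m+\ell)$ and $\mathcal I=\{i:W_i\le\tau\}$. For each $t\ge1$, with probability at least $1-3e^{-t\ell}$,
$$\Big\|\frac1n\sum_{i\in\mathcal I}Z_i-\mathbb EZ\Big\|\le4t\alpha\qquad\text{and}\qquad\frac{\tau|\mathcal I^c|}n\le3t\alpha.$$

*Proof.* Let $j$ attain the minimum in (2), and set $\tau_0=\min\{2G_q(n/\ell)^{1/q},\,2G_j(n/m)^{1/j}\}$. Then $\tau_0(\ell+m)/n\le2R$, so $\tau_0\le\tau$. Write $\tau_0=2G_a(n/w)^{1/a}$, where $(a,w)$ is $(q,\ell)$ or $(j,m)$. Then
$$\mathbb E[W\mathbf 1_{W>\tau}]\le(2G_a)^a\tau_0^{1-a}=2G_a(w/n)^{1-1/a}\le\alpha.$$
In particular $\Pr[W>\tau]\le\alpha/\tau=(m+\ell)/n$. A Chernoff bound gives $|\mathcal I^c|\le2(m+\ell)+t\ell$ except with probability $e^{-t\ell}$. This proves the second inequality.

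Next, $2G_q\le\alpha(n/\ell)^{1-1/q}$ and $\tau\le\alpha n/\ell$. Hence
$$\mathbb E[W^2\mathbf 1_{W\le\tau}]\le(2G_q)^q\tau^{2-q}\le\alpha^2n/\ell.$$
Apply Fact 1 to the centered vectors $Z_i\mathbf 1_{W_i\le\tau}$, with $b=2\tau$ and $y=t\ell$. Their average has norm at most $(\sqrt{2t}+4t/3)\alpha$ except with probability $2e^{-t\ell}$. The truncation bias adds at most $\alpha$. ∎

## 3 Sharp Upper Bounds for Heavy-Tailed Private SCO

We first give a private solver for one regularized problem. We then show that its output is close to $p(z,\lambda)$ with exponentially small failure probability, so that localization needs no boosting.

### 3.1 A regularized DP-ERM solver

Let $V=\{x_c\pm r_0e_a:a\in[d]\}$ and $U(s)=\frac1{2d}\sum_{v\in V}\|\nabla f(v;s)\|$. Step 2 below serves only to bound the running time.

> **Algorithm 1.** Input: samples $s_1,\dots,s_n$, center $z\in X$, and parameters $\lambda,\alpha,\ell$.
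>
> 1. Set $\tau=\alpha n/(m+\ell)$ and $C=2\tau$.
> 2. Set $f_i=f(\cdot;s_i)$ if $U(s_i)\le G+\tau$, and $f_i=0$ otherwise.
> 3. Define $h_i(x)=\min_{y\in X}\{f_i(y)+C\|x-y\|\}$ and $H(x)=\frac1n\sum_ih_i(x)+\frac\lambda2\|x-z\|^2$.
> 4. Compute $\tilde x$ within distance $C/(\lambda n)$ of $x_H=\arg\min_XH$.
> 5. Return $\Pi_X(\tilde x+\xi)$, with $\xi$ from Lemma 1 for $S=4C/(\lambda n)$.

**Lemma 3.** Algorithm 1 is private. Let $\Delta=\operatorname{diam}X$, and set
$$\Omega=(2d(G+\tau)+C)\Delta+\lambda\Delta^2/2,\qquad\kappa=\min\{1,C^2/(2\lambda n^2\Omega)\}.$$
On every dataset, Step 4 can be carried out deterministically in time polynomial in $n$, $d$ and $\log(\Delta/(\kappa r_0))$.

*Proof.* Each $h_i$ is convex and $C$-Lipschitz, and depends on no sample but $s_i$. Replacing one sample changes $H$ by a $2C/n$-Lipschitz function. By strong convexity, $x_H$ moves by at most $2C/(\lambda n)$. So $\tilde x$ has sensitivity $S$, and privacy follows from Lemma 1.

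For Step 4, minimize the convex function
$$\Phi(x,y_1,\dots,y_n)=\frac1n\sum_i\big(f_i(y_i)+C\|x-y_i\|\big)+\frac\lambda2\|x-z\|^2$$
over $X^{n+1}$. Its minimum over the $y_i$ is $H(x)$. Let $w^\star$ be a minimizer.

Step 2 ensures that $\|\nabla f_i(v)\|\le2d(G+\tau)$ for $v\in V$. Therefore $f_i(y)\le\min_Xf_i+2d(G+\tau)\Delta$ for $y\in\operatorname{conv}V$, and $\Phi\le\Phi(w^\star)+\Omega$ on $(\operatorname{conv}V)^{n+1}$. By convexity, $\Phi\le\Phi(w^\star)+\kappa\Omega$ on the set $(1-\kappa)w^\star+\kappa(\operatorname{conv}V)^{n+1}$, which contains a ball of radius $\kappa r_0/\sqrt d$.

Fact 2 thus finds a point whose first block $\tilde x$ satisfies $H(\tilde x)\le H(x_H)+C^2/(2\lambda n^2)$. Strong convexity gives the required distance. ∎

### 3.2 Locating the regularized population minimizer

The next lemma is deterministic. It uses the gradients at $p$ and nowhere else.

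**Lemma 4.** Let $p=p(z,\lambda)$, and let $\omega$ be either $\nabla F(p)$ or $\lambda(z-p)$. Put $Z_i=\nabla f(p;s_i)-\nabla F(p)+\omega$. Suppose every $i\in\mathcal I$ satisfies $f_i=f(\cdot;s_i)$ and $\|Z_i\|\le C$. Then
$$\lambda\|x_H-p\|\le\beta:=\Big\|\frac1n\sum_{i\in\mathcal I}Z_i-\omega\Big\|+\frac{C|\mathcal I^c|}n.$$

*Proof.* By (4), both choices of $\omega$ satisfy, for all $y\in X$,
$$\langle\nabla F(p)-\omega,y-p\rangle\ge0,\qquad\langle\omega+\lambda(p-z),y-p\rangle\ge0.\tag{5}$$
Let $i\in\mathcal I$. Convexity and the first inequality give $f_i(y)\ge f_i(p)+\langle Z_i,y-p\rangle$. As $\|Z_i\|\le C$, for all $x,y\in X$ we get
$$f_i(y)+C\|x-y\|\ge f_i(p)+\langle Z_i,x-p\rangle.$$
Minimizing over $y$ and using $h_i(p)\le f_i(p)$ yields $h_i(x)-h_i(p)\ge\langle Z_i,x-p\rangle$. For $i\notin\mathcal I$ we still have $h_i(x)-h_i(p)\ge-C\|x-p\|$.

Average these bounds, expand the regularizer about $p$, and apply the second inequality in (5):
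$$H(x)-H(p)\ge-\beta\|x-p\|+\frac\lambda2\|x-p\|^2.$$
At $x=x_H$, strong convexity bounds the left side above by $-\frac\lambda2\|x_H-p\|^2$. The claim follows. ∎

**Proposition 1.** Fix $z,\lambda$ and $\alpha\ge2R$. Suppose that Assumption 1 holds, or that Assumption 3 holds and $\lambda\|z-p\|\le\tau$. For each $t\ge1$, with probability at least $1-4e^{-t\ell}$, the output $x$ of Algorithm 1 satisfies
$$\lambda\|x-p\|\le80t\alpha.\tag{6}$$

*Proof.* Under Assumption 1, apply Lemma 2 to $Z=\nabla f(p;s)$ and $W=\|Z\|+U(s)$. Minkowski's inequality gives the moment condition. Indices in $\mathcal I$ satisfy the hypotheses of Lemma 4 with $\omega=\nabla F(p)$. Hence $\beta\le4t\alpha+6t\alpha$.

Under Assumption 3, write $\zeta(x)=\nabla f(x;s)-\nabla F(x)$. Apply Lemma 2 to $\zeta(p)$, with $W=\|\zeta(p)\|+\frac1{2d}\sum_{v\in V}\|\zeta(v)\|$. Take $\omega=\lambda(z-p)$ in Lemma 4. If $W\le\tau$, then $U(s)\le G+\tau$ and $\|\zeta(p)+\omega\|\le C$, as required. Therefore
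$$\beta\le4t\alpha+(\|\omega\|+C)|\mathcal I^c|/n\le13t\alpha.$$

In both cases $\lambda\|\tilde x-x_H\|\le C/n\le2\alpha$. Except with probability $e^{-t\ell}$, also $\lambda\|\xi\|\le28tCm/n\le56t\alpha$. Projection onto $X$ does not increase the distance to $p$, and $13+2+56\le80$. ∎

### 3.3 Population-level localization

> **Algorithm 2.** Input: $n$ samples, $x_0\in X$, and an integer $I$ with $1\le I\le n/2$.
>
> For $i=1,\dots,I$, set
> $$n_i=\Big\lfloor\frac n{2^{i+1}}+\frac n{2I}\Big\rfloor,\quad\ell_i=\ell+3+\min\{i,\log I\},\quad\alpha_i=20\cdot4^iR,\quad\lambda_i=\frac{80\cdot8^i\alpha_i}D.$$
> Obtain $x_i$ by running Algorithm 1 on $n_i$ fresh samples, with center $x_{i-1}$ and parameters $\lambda_i,\alpha_i,\ell_i$.
>
> Return $x_I$.

We have $\sum_in_i\le n$. Each sample is used in one phase only, so Algorithm 2 is private.

Also $n_i\ge\max\{n2^{-i-2},n/(4I)\}$ and $\ell_i\le(i+4)\ell$. By (3),
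$$2R(n_i,\ell_i)\le2^{i+3}(i+4)R\le\alpha_i.$$
Finally, for $t\ge1$,
$$\sum_{i\le I}7e^{-t\ell_i}\le7e^{-3}\delta^t\Big(1+\sum_{i\ge1}e^{-i}\Big)\le\delta^t.\tag{7}$$

Let $p_0=x^\star$ minimize $F$, and let $p_i=p(x_{i-1},\lambda_i)$. In phase $i$, the guarantee (6) reads
$$\|x_i-p_i\|\le t\,8^{-i}D.\tag{8}$$
It also holds for $i=0$. The following is the localization argument of [ALT24].

**Proposition 2.** If (8) holds for all $i\le I$, then $F(x_I)-F^\star\le Kt^2RD+t\,8^{-I}GD$.

*Proof.* The definition of $p_i$ gives $F(p_i)-F(p_{i-1})\le\frac{\lambda_i}2\|p_{i-1}-x_{i-1}\|^2$. By (8), this is at most $51200\cdot2^{-i}t^2RD$. Sum over $i$, and add $F(x_I)-F(p_I)\le G\|x_I-p_I\|$. ∎

**Theorem 1.** Under Assumption 1 and each of the three privacy notions, there is a private algorithm whose output satisfies
$$\Pr\Big[F(\hat x)-F^\star>Kt^2D\min\{G_q,R\}\Big]\le\delta^t\qquad\text{for all }t\ge1.$$
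In particular, with $\delta=\frac14$ its expected excess loss is $O(D\min\{G_q,R(n,\log4)\})$. On every dataset it runs in time polynomial in $n$, $d$ and $\log(D/r_0)$.

*Proof.* If $R\ge G$, return $x_0$. Otherwise $\ell<n$, $m<n$ and $n\ge2$. Run Algorithm 2 with $I=\lceil\log_8n\rceil$.

Conditionally on the earlier phases, $p_i$ is fixed and the samples of phase $i$ are independent draws from $\mathcal P$. By Proposition 1 and (7), the bounds (8) hold simultaneously with probability at least $1-\delta^t$. Since $8^{-I}G\le G/n\le R$, Proposition 2 gives the tail bound. Integrating over $t$ gives the expectation bound.

In every phase, $\tau/G$ and $\lambda_iD/G$ lie between $1/\mathrm{poly}(n)$ and $\mathrm{poly}(n)$. Thus $1/\kappa\le\mathrm{poly}(n,d)$ in Lemma 3, which gives the running time. ∎

### 3.4 Strongly convex population losses

The error analysis above used $D$ only through $\|x_0-x^\star\|\le D$. We can therefore restart the algorithm, as in [FKT20].

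**Corollary 1.** Suppose in addition that $F(x)-F^\star\ge\frac\mu2\|x-x^\star\|^2$ on $X$, for a known $\mu>0$. Then a private algorithm attains excess loss $O(\min\{G_q,R\}^2/\mu)$ with probability $1-\delta$.

*Proof.* Every $x\in X$ is within $2G/\mu$ of $x^\star$ and has excess loss at most $2G^2/\mu$. So assume $R<G$. Let $J$ be the least positive integer with $16^JR\ge G$. Then $2^J\le n$, because $R\ge G/n$ and $n\ge2$. Put $D_u=256K\cdot16^uR/\mu$, with $K\ge1$ from Theorem 1.

For $u=J,J-1,\dots,1$, run Theorem 1 from the current point with distance bound $D_u$, failure probability $2^{-u}\delta$, and $\lfloor2^{-u}n\rfloor$ fresh samples. The first distance bound is valid since $D_J\ge2G/\mu$.

By (3), a successful stage $u$ has excess loss at most $2K4^uRD_u\le\frac\mu2D_{u-1}^2$. This validates the next distance bound. The final loss is at most $\frac\mu2D_0^2=O(R^2/\mu)$. ∎

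## 4 A Faster Algorithm under Lipschitz Moments

In this section we work with $\rho$-CDP and Assumption 2. Clipping then leaves most sample gradients unchanged on all of $X$. We treat the other samples as corruptions, so the actual size of their gradients never enters the analysis.

> **Algorithm 3.** Input: as in Algorithm 1.
>
> Set $\tau=\alpha n/(m+\ell)$, $T=\lceil(G/\alpha)^2\rceil$, $\sigma^2=2\tau^2T/(n^2\rho)$ and $y_0=z$. Define
> $$g(x)=\frac1n\sum_i\Pi_\tau(\nabla f(x;s_i))+\lambda(x-z).$$
> For $u=0,\dots,T-1$, set $\gamma_u=4/(u+16)$, draw $\xi_u\sim\mathcal N(0,\sigma^2I_d)$, and update
> $$y_{u+1}=\Pi_X\big(y_u-\gamma_u(g(y_u)+\xi_u)/\lambda\big).$$
> Return $y_T$.

**Proposition 3.** Algorithm 3 is $\rho$-CDP. If $\alpha\ge2R$, then for each $t\ge1$ its output satisfies (6) with probability at least $1-7e^{-t\ell}$.

*Proof.* Each evaluation of $g$ has sensitivity $2\tau/n$, so each step is $\rho/T$-CDP.

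Apply Lemma 2 with $W=L_s$ twice, once to $Z=\nabla f(p;s)$ and once to $Z=L_s$. Fix a dataset on which both conclusions hold; this excludes probability at most $6e^{-t\ell}$. Put $\beta=7t\alpha$ and $B=2G+\beta$.

The gradients of samples in $\mathcal I$ are never clipped, and they are monotone maps. The other clipped gradients have norm at most $\tau$. Together with (4), this gives, for all $x\in X$,
$$\langle g(x),x-p\rangle\ge\lambda\|x-p\|^2-\beta\|x-p\|.$$
The second application of Lemma 2 bounds the norm of the clipped average by $G+\beta$. Taking $y=z$ in (4) gives $\lambda\|z-p\|\le G$. Hence $\|g(x)\|\le B+\lambda\|x-p\|$.

Let $a_u=\lambda^2\|y_u-p\|^2$ and $w_u=\lambda(y_u-p)-\gamma_ug(y_u)$. Then $a_{u+1}\le\|w_u-\gamma_u\xi_u\|^2$. Since $\gamma_u\le\frac14$,
$$\|w_u\|^2\le a_u-2\gamma_u(a_u-\beta\sqrt{a_u})+\gamma_u^2(B+\sqrt{a_u})^2\le(1-\gamma_u)a_u+2\gamma_u\beta^2+2\gamma_u^2B^2.$$

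We now use a recursion for moment generating functions, in the spirit of [HLPR19]. Set $\theta_u=(u+15)/(16\sigma^2)$ and $\Lambda_u=\theta_u^{-1}\log\mathbb Ee^{\theta_ua_u}$. Because $2\theta_{u+1}\gamma_u^2\sigma^2=\gamma_u/2$, Gaussian integration gives
$$\mathbb E\big[e^{\theta_{u+1}a_{u+1}}\mid y_u\big]\le(1-\gamma_u/2)^{-d/2}\exp\Big(\frac{\theta_{u+1}\|w_u\|^2}{1-\gamma_u/2}\Big).$$
We have $(1-\gamma_u)/(1-\gamma_u/2)\le1-\gamma_u/2$ and $\theta_{u+1}(1-\gamma_u/2)\le\theta_u$. So Jensen's inequality yields
$$\Lambda_{u+1}\le(1-\gamma_u/2)\Lambda_u+4\gamma_u\beta^2+\gamma_u^2(4B^2+2d\sigma^2).$$
Starting from $\Lambda_0\le G^2$, induction gives $\Lambda_u\le8\beta^2+(64B^2+32d\sigma^2)/(u+15)$.

By Markov's inequality, except with probability $e^{-t\ell}$,
$$a_T\le\Lambda_T+\frac{t\ell}{\theta_T}\le8\beta^2+\frac{64B^2}T+\frac{32(d+t\ell)\sigma^2}T.$$
Here $B/\sqrt T\le9t\alpha$ and $(d+t\ell)\sigma^2/T\le2t\alpha^2$. Thus $a_T\le5640t^2\alpha^2\le(80t\alpha)^2$. ∎

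**Theorem 2.** Under Assumption 2, a $\rho$-CDP algorithm attains the error bounds of Theorem 1 with $O(n(G_q/R)^2)$ sample gradient queries. For $k\ge2$ this is $O(\min\{n^2/\ell,\ n^3\rho/(d+\ell)\})$.

*Proof.* Repeat the proof of Theorem 1 with Algorithm 3 as the solver. No queries are made if $R\ge G$. Otherwise there are at most $\sum_in_i\lceil(G/\alpha_i)^2\rceil\le2n(G/R)^2$ queries. In that case $m<n$, so for $k\ge2$ we have $R\ge G_2\max\{\sqrt{\ell/n},\,m/n\}$. ∎

## 5 Rates under Central Moments

Under Assumption 3, the sample gradients may all be much larger than the threshold $C$. Proposition 1 still applies provided that $\lambda\|z-p\|$ is small, and localization maintains this property by itself.

**Theorem 3.** Suppose Assumption 3 holds. Let $I\ge1$ be an integer and put $\ell'=\ell+3+\log I$. If $n\ge5120\,I\,(m(\ell')+\ell')$, then Algorithm 2 is private and, with probability at least $1-\delta$,
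$$F(x_I)-F^\star\le KRD+8^{-I}GD.$$
In particular, the choice $I=\lceil\log_8(2+G/R)\rceil$ gives excess loss $O(RD)$.

*Proof.* Let $\omega_0=0$ and $\omega_i=\lambda_i(x_{i-1}-p_i)$. By (4), $\omega_i$ is a subgradient at $p_i$ of $F$ restricted to $X$, and the same is true for $i=0$. Hence $\langle\omega_i-\omega_{i-1},p_i-p_{i-1}\rangle\ge0$, and
$$\|\omega_i-\omega_{i-1}\|\le\|\omega_i-\omega_{i-1}+\lambda_i(p_i-p_{i-1})\|=\|\lambda_i(x_{i-1}-p_{i-1})-\omega_{i-1}\|.$$

Suppose that (8) holds with $t=1$ in all phases before $i$. The display then gives $\|\omega_j\|\le2\|\omega_{j-1}\|+640\alpha_j$ for $j\le i$. Since $\alpha_j=4\alpha_{j-1}$, induction gives $\|\omega_i\|\le1280\alpha_i$.

The threshold $\tau$ in phase $i$ equals $\alpha_in_i/(m(\ell_i)+\ell_i)$. This is at least $1280\alpha_i$, because $n_i\ge n/(4I)$ and $\ell_i\le\ell'$. So Proposition 1 applies, and (8) holds in phase $i$ except with probability $4e^{-\ell_i}$. Conclude by (7) and Proposition 2. ∎

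When $G\ge G_q$, the linear instances of the next section satisfy Assumption 3 after scaling by $\frac12$. The rate $RD$ is then optimal under central moments too.

## 6 Matching Lower Bounds

We reduce to estimating the direction of a mean. Call $x\in\mathbb R^d$ *aligned* with $\theta$ if $\langle\theta,x\rangle>\frac12\|\theta\|\|x\|$.

**Proposition 4.** For every private algorithm $(\mathbb R^d)^n\to\mathbb R^d$, there is a distribution with $\mathbb E\|s\|^j\le G_j^j$ for $j\in\{q,k\}$ such that:

- its mean $\theta$ satisfies $\|\theta\|\ge c\min\{G_q,R\}$;
- with probability greater than $\delta$, the output is not aligned with $\theta$.

*Proof.* It suffices to treat the two terms of (2) separately, each capped at $G_q$. For $\pi\in(0,1]$, put
$$b_\pi=\min_{j\in\{q,k\}}G_j\pi^{-1/j}.$$
A vector that is nonzero with probability at most $\pi$, and has norm at most $b_\pi$, satisfies the moment bounds. If $\pi\ge c\min\{1,m/n\}$, then $\pi b_\pi$ is at least $c$ times the capped second term.

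Let $Q$ be the output law on the all-zero dataset, and let $A_v$ be the set of points aligned with $v$. For uniform $v\in\{\pm d^{-1/2}\}^d$ and fixed $x$, symmetry and Hoeffding's inequality bound $\Pr[x\in A_v]$ by $\min\{\frac12,e^{-d/8}\}$. We may therefore fix $v$ with
$$Q(A_v)\le\min\{\tfrac12,e^{-d/8}\}.$$
Let $\mathcal P_\pi$ put mass $\pi$ on $b_\pi v$ and the rest on $0$.

*The first term, for $k\le2$.* Use $\mathcal P_\pi$ with $\pi=\min\{\frac12,\ell/(4n)\}$. Its mean has norm $G_q\pi^{1-1/q}$. All samples are zero with probability at least $4^{-\ell/4}$. So the algorithm fails with probability at least $\frac124^{-\ell/4}>\delta$.

*The first term, for $k>2$.* Use the two distributions on $\{\pm G_2e_1\}$ with means $\pm\gamma G_2e_1$, where $\gamma=\min\{\frac12,\frac15\sqrt{\ell/n}\}$. The KL divergence between their $n$-fold products is at most $4n\gamma^2\le4\ell/25$. Their aligned sets are disjoint. Success on both would force the divergence to be at least $(1-2\delta)\log\frac{1-\delta}\delta>\ell/3$, a contradiction.

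*The second term, by packing.* Let $Q_1,Q_2$ be output laws on datasets differing in at most $h$ entries. Group privacy gives
$$Q_1(A)^2\le e^\Gamma(Q_2(A)+h\delta_0).\tag{9}$$
For DP, this holds with $\Gamma=\varepsilon h$, even without the square. For CDP, it holds with $\Gamma=2\rho h^2$ and $\delta_0=0$, by Cauchy–Schwarz and the Rényi divergence of order $2$.

Choose $h=m/30$ for CDP, $h=m/300$ for pure DP, and $h=\min\{d+\ell,\ell_0\}/(300\varepsilon)$ for approximate DP. In all cases $\Gamma\le(d+\ell)/300$. Also $e^\Gamma h\delta_0\le0.01$: in the approximate case it is at most $\delta_0^{149/150}/\varepsilon$.

Suppose the algorithm succeeds with probability $1-\delta$ on $\mathcal P_\pi$, where $\pi=\min\{1,h/(100n)\}$. With probability at least $0.99$, at most $h$ samples are nonzero. Thus some such dataset has an output law $Q'$ with $Q'(A_v^c)\le\delta/0.99$. Applying (9) in both directions,
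$$0.55\le e^\Gamma\min\{\tfrac12,e^{-d/8}\}+0.01,\qquad\tfrac14\le e^\Gamma\delta/0.99+0.01.$$
These imply $\Gamma\ge0.07$, $d\le8\Gamma+5$ and $\ell\le\Gamma+1.5$. So $d+\ell\le102\Gamma$, a contradiction.

This settles CDP and pure DP. It also settles approximate DP when $\ell_0>d/40000$, since then $h\ge cm$.

*The second term, by fingerprinting.* It remains to treat approximate DP with $\ell_0\le d/40000$. Set
$$J=\big\lfloor\sqrt{d/\ell_0}/200\big\rfloor\ge1,\qquad\pi=\min\{1,J\ell_0/(40\varepsilon n)\}\ge c\min\{1,m/n\}.$$
Draw independent $\phi,w_1,\dots,w_J\sim\mathcal N(0,I_d/d)$. Put $v_a=\phi+w_a$ and $\bar v=\frac1J\sum_av_a$. Each sample equals $b_\pi v_a/3$ with probability $\pi/J$ for each $a$, and is zero otherwise. Let $u$ be the normalized output, with $u=0$ if the output is zero.

Fix $a$, and let $h=\ell_0/(4\varepsilon)$. By a Chernoff bound, atom $a$ is drawn more than $h$ times with probability at most $e^{-\ell_0/5}$. Replacing $w_a$ by an independent copy changes only those samples, and makes the output independent of $w_a$. Group privacy and the Gaussian tail bound therefore give
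$$\Pr\Big[\langle u,w_a\rangle>2\sqrt{\ell_0/d}\Big]\le e^{\ell_0/4}(e^{-2\ell_0}+h\delta_0)+e^{-\ell_0/5}\le3e^{-\ell_0/5}\le\frac1d.$$
The last two steps use $\ell_0\ge10\log(2d/\varepsilon)$. By Cauchy–Schwarz, $\mathbb E\langle u,w_a\rangle\le3\sqrt{\ell_0/d}$.

Given $v_1,\dots,v_J$, the vector $\phi$ is independent of $u$ and has mean $\frac J{J+1}\bar v$. Consequently
$$\mathbb E\langle u,\bar v\rangle=(J+1)\,\mathbb E\langle u,\bar v-\phi\rangle\le3(J+1)\sqrt{\ell_0/d}\le0.03.\tag{10}$$

Let $\mathcal E$ be the event that $\max_a\|v_a\|\le3$ and $\|\bar v\|\ge\frac12$. Chi-squared tail bounds give $\Pr[\mathcal E^c]\le(J+1)e^{-d/10}\le10^{-5}$. On $\mathcal E$, the distribution satisfies the moment bounds and its mean has norm at least $\pi b_\pi/6$.

Suppose the algorithm succeeded with probability $1-\delta\ge\frac34$ on each such distribution. Then on $\mathcal E$, the conditional expectation of $\langle u,\bar v\rangle$ would be at least $(\frac38-\frac14)\|\bar v\|\ge\frac1{16}$. The complement contributes at least $-\sqrt{2\cdot10^{-5}}$, since $\mathbb E\|\bar v\|^2\le2$. Hence $\mathbb E\langle u,\bar v\rangle\ge0.05$, contradicting (10). ∎

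**Theorem 4.** Fix any of the three privacy notions. For every private algorithm, there is an instance with linear losses on a ball of diameter $D$, satisfying Assumption 2, on which
$$\Pr\big[F(\hat x)-F^\star\ge cD\min\{G_q,R\}\big]>\delta.$$
With $\mu$-strongly convex losses on a ball of radius $G_q/(2\mu)$, the same holds with the bound $c\min\{G_q,R\}^2/\mu$. Taking $\delta=\frac14$ gives the corresponding lower bounds in expectation.

*Proof.* Take $f(x;s)=-\langle s,x\rangle$ on the ball of radius $D/2$ about $0$. A point not aligned with $\theta=\mathbb Es$ has excess loss at least $\|\theta\|D/4$. Apply Proposition 4.

For the second claim, take $f(x;s)=\frac\mu2\|x\|^2-\langle s,x\rangle$, and apply Proposition 4 with the bounds $G_j/2$. Assumption 2 holds because $L_s\le G_q/2+\|s\|$, and the minimizer $\theta/\mu$ lies in the domain. A point not aligned with $\theta$ has excess loss
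$$\frac\mu2\|x-\theta/\mu\|^2\ge\frac{3\|\theta\|^2}{8\mu}.\qquad∎$$
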